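\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\dd}[1]{\frac{\rd #1}{2\pi\ri}}

\title{A short proof of the Liu--Tripathi determinant identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Tripathi (2026) expressed $\det(U+M)$, for two $n\times n$ matrices $U$ and $M$ with contour integral entries, as a Fredholm determinant whose kernel is a sum of nested contour integrals. We give a short proof of their identity in full generality. The nested integrals turn out to be the coefficients in a weighted form of Newton's interpolation formula, which follows from Cauchy's formula and a telescoping sum. Integrating this expansion once yields both the identity and the trace class property of the kernel. The explicit matrix inversion on which the original proof rests is not needed, and is recovered as a corollary.
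\end{abstract}

\section{Introduction}

In their study of the periodic KPZ fixed point, Baik, Liao, and Liu \cite{BLL} converted a certain finite determinant into a Fredholm determinant. Liu and Tripathi \cite{LT} extended this conversion to a much larger class of matrices, and applied it to last passage percolation and the totally asymmetric simple exclusion process. We begin by recalling their theorem.

Fix $n\ge1$, a simply connected domain $\Omega\subseteq\mathbb{C}$, and points $\beta_1,\ldots,\beta_n\in\Omega$, not necessarily distinct. Let $\rC,\rC_1,\ldots,\rC_n$ be positively oriented simple closed contours in $\Omega$, each surrounding all of these points, with $\rC_{i+1}$ strictly inside $\rC_i$ for $1\le i<n$. Let $p_1,\ldots,p_n$ be analytic functions without zeros in $\Omega$. We write
\begin{equation}
p_0:=1,\qquad P_i:=\frac{p_i}{p_{i-1}},\qquad \omega_0:=1,\qquad \omega_i(v):=(v-\beta_1)\cdots(v-\beta_i).
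\end{equation}
For a function $h$ analytic in $\Omega$ and $1\le\ell\le n$, put
\begin{equation}
\label{eq:Lambda}
\Lambda_\ell[h]:=\oint_{\rC_1}\dd{v_1}\cdots\oint_{\rC_\ell}\dd{v_\ell}\,
\frac{h(v_1)}{\prod_{i=1}^{\ell-1}(v_i-v_{i+1})\cdot\prod_{i=1}^{\ell}(v_i-\beta_i)P_i(v_i)}.
\end{equation}

\begin{thm}[{\cite[Theorem 1.2]{LT}}]
\label{thm:main}
Let $f_1,\ldots,f_n$ be analytic in $\Omega$, and assume $p_i(\beta_i)=f_i(\beta_i)=1$ for every $i$. Let $\Gamma$ be any simple contour in $\mathbb{C}$, and let $q_1,\ldots,q_n,g_1,\ldots,g_n$ be continuous functions in $L^2(\Gamma,|\rd u|)$. Define $n\times n$ matrices by
\begin{equation}
\label{eq:UM}
U(i,j):=\oint_\rC\frac{\omega_{i-1}(v)}{\omega_j(v)}\,p_i(v)f_j(v)\dd{v},\qquad
M(i,j):=\int_\Gamma q_i(u)g_j(u)\dd{u}.
\end{equation}
If $H:\Omega\times\Gamma\to\mathbb{C}$ is analytic in its first variable and
\begin{equation}
\label{eq:H}
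\oint_\rC\frac{f_j(v)}{\omega_j(v)}\,H(v,u)\dd{v}=g_j(u),\qquad 1\le j\le n,\quad u\in\Gamma,
\end{equation}
then the kernel
\begin{equation}
\label{eq:K}
K(u_1,u_2):=\sum_{\ell=1}^n q_\ell(u_2)\,\Lambda_\ell[H(\cdot,u_1)]
\end{equation}
defines a trace class operator on $L^2(\Gamma,\rd u/2\pi\ri)$, and
\begin{equation}
\det(U+M)=\det(\rI+K).
\end{equation}
\end{thm}

\begin{rmk}
\label{rmk:extensions}
Two extensions are recorded in \cite[Remark 1.3 and Proposition 1.5]{LT}, and our proof covers both.
\begin{enumerate}
\item[(a)] If the values $p_i(\beta_i)$ and $f_i(\beta_i)$ are only assumed to be nonzero, then $\det(U+M)=\det(\rI+K)\prod_{i=1}^np_i(\beta_i)f_i(\beta_i)$.
\item[(b)] The pair $(\Gamma,\rd u/2\pi\ri)$ may be replaced by any measurable space $S$ with a complex measure $\mu$, provided that $q_i,g_i\in L^2(S,|\mu|)$.
\end{enumerate}
\end{rmk}

The purpose of this note is to derive Theorem \ref{thm:main} from one observation: the integrals $\Lambda_\ell[h]$ are the coefficients of $h$ with respect to the functions $\omega_{\ell-1}p_\ell$, which are exactly the functions that appear in the rows of $U$.

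\begin{prop}
\label{prop:newton}
For every $h$ analytic in $\Omega$, there is a function $r$ analytic in $\Omega$ such that
\begin{equation}
\label{eq:newton}
h(v)=\sum_{\ell=1}^n\Lambda_\ell[h]\,\omega_{\ell-1}(v)p_\ell(v)+\omega_n(v)r(v),\qquad v\in\Omega.
\end{equation}
\end{prop}

\begin{rmk}
When all $p_i\equiv1$, formula \eqref{eq:newton} is Newton's interpolation formula with remainder, and $\Lambda_\ell[h]$ is the divided difference of $h$ at $\beta_1,\ldots,\beta_\ell$; see de Boor \cite{dB}. Our proof is the classical derivation of that formula by repeated difference quotients, with an extra division by $P_\ell$ at step $\ell$. Newton formulas for non-polynomial families are also well established, through the work of M\"uhlbach and others; see \cite{Br}. We claim no novelty for this technique, only for its use in identifying the kernel \eqref{eq:K}.
\end{rmk}

\begin{rmk}
The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite[Sections 2 and 3]{LT}. It factors $U=U_0U_1$, where $U_0$ involves only the $p_i$ and $U_1$ only the $f_j$. An explicit formula for $U_0^{-1}$ is verified by reversing the order of the nested contours, which splits a $j$-fold integral into $2^{j-1}$ terms, and later recombining these terms. The factor $U_1$ is handled by constructing biorthogonal polynomials, expanding $H$ in them, and removing the remainder by an iterated residue computation. The trace class property takes a further contour decomposition.

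We keep two ideas from \cite{LT}: expanding $H$ modulo $\omega_n$, and concluding with the identity $\det(\rI+K_1K_2)=\det(\rI+K_2K_1)$. The difference is that we expand in the functions $\omega_{\ell-1}p_\ell$, and this makes all the steps just listed unnecessary. No result of \cite{LT} or \cite{BLL} is used below.

In related work, Petrov \cite{Pe} interpreted determinants of this type, with all $\beta_i=0$, as tilted Toeplitz minors. His Fredholm determinant formula has a different kernel from \eqref{eq:K}.
\end{rmk}

We prove Proposition \ref{prop:newton} in Section \ref{sec:newton} and Theorem \ref{thm:main} in Section \ref{sec:proof}. Section \ref{sec:applications} gives two by-products that play no role in these proofs.

\section{Proof of Proposition \ref{prop:newton}}
\label{sec:newton}

Put $h_0:=h$. For $\ell=1,\ldots,n$ in turn, define a constant $c_\ell$ and a function $h_\ell$ analytic in $\Omega$ by splitting off the pole at $\beta_\ell$:
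\begin{equation}
\label{eq:step}
\frac{h_{\ell-1}(v)}{(v-\beta_\ell)P_\ell(v)}=\frac{c_\ell}{v-\beta_\ell}+h_\ell(v).
\end{equation}
This is possible, with $c_\ell=h_{\ell-1}(\beta_\ell)/P_\ell(\beta_\ell)$, because $P_\ell$ has no zeros in $\Omega$. Multiplying \eqref{eq:step} by $\omega_\ell p_\ell$ gives
\begin{equation}
\omega_{\ell-1}p_{\ell-1}h_{\ell-1}=c_\ell\,\omega_{\ell-1}p_\ell+\omega_\ell p_\ell h_\ell .
\end{equation}
The sum over $\ell$ telescopes to $h=\sum_{\ell=1}^nc_\ell\,\omega_{\ell-1}p_\ell+\omega_np_nh_n$. So \eqref{eq:newton} holds with $r=p_nh_n$ once we check that $c_\ell=\Lambda_\ell[h]$.

For any $w$ inside $\rC_i$, \eqref{eq:step} and Cauchy's formula give
\begin{equation}
\label{eq:cauchy}
\oint_{\rC_i}\frac{h_{i-1}(v)}{(v-\beta_i)P_i(v)}\,\frac{1}{v-w}\dd{v}=h_i(w).
\end{equation}
The term containing $c_i$ contributes nothing here, since $1/((v-\beta_i)(v-w))$ has all its poles inside $\rC_i$ and is $O(v^{-2})$ at infinity. The integrand of \eqref{eq:Lambda} is continuous on $\rC_1\times\cdots\times\rC_\ell$, so we may integrate over $v_1,\ldots,v_{\ell-1}$ in this order. As $v_{i+1}$ lies inside $\rC_i$, the $i$-th integration is \eqref{eq:cauchy} with $w=v_{i+1}$, and it turns $h_{i-1}(v_i)$ into $h_i(v_{i+1})$. What remains is
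\begin{equation}
\Lambda_\ell[h]=\oint_{\rC_\ell}\frac{h_{\ell-1}(v_\ell)}{(v_\ell-\beta_\ell)P_\ell(v_\ell)}\dd{v_\ell}=c_\ell,
\end{equation}
again by \eqref{eq:step}. \qed

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We use the standard formula for the determinant of a finite rank operator \cite[Chapter I]{GGK}. If $a_1,\ldots,a_n$ and $b_1,\ldots,b_n$ are square integrable, then the operator $T$ with kernel $\sum_{\ell=1}^na_\ell(u_1)b_\ell(u_2)$ has rank at most $n$, hence is trace class, and
\begin{equation}
\label{eq:finite_rank}
\det(\rI+T)=\det\left[\delta_{i\ell}+\int_\Gamma b_i(u)a_\ell(u)\dd{u}\right]_{i,\ell=1}^n.
\end{equation}
This is the identity $\det(\rI+K_1K_2)=\det(\rI+K_2K_1)$ for an operator that factors through $\mathbb{C}^n$, and it holds on any measure space.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The integrand defining $U(i,j)$ is analytic in $\Omega$ when $i>j$, and equals $p_i(v)f_i(v)/(v-\beta_i)$ when $i=j$. Hence $U$ is upper triangular and
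\begin{equation}
\label{eq:detU}
\det U=\prod_{i=1}^np_i(\beta_i)f_i(\beta_i)=1.
\end{equation}

Set $L_\ell(u):=\Lambda_\ell[H(\cdot,u)]$, so that $K(u_1,u_2)=\sum_{\ell=1}^nL_\ell(u_1)q_\ell(u_2)$. For fixed $u\in\Gamma$, take $h=H(\cdot,u)$ in \eqref{eq:newton}, multiply by $f_j/\omega_j$, and integrate over $\rC$. The remainder drops out because $\omega_j$ divides $\omega_n$. By \eqref{eq:H} and \eqref{eq:UM}, the result is
\begin{equation}
\label{eq:key}
g_j(u)=\sum_{\ell=1}^nL_\ell(u)\,U(\ell,j),\qquad 1\le j\le n.
\end{equation}
Since $U$ is invertible and does not depend on $u$, each $L_\ell$ is a linear combination of $g_1,\ldots,g_n$, and is therefore square integrable. Thus $K$ is trace class, and \eqref{eq:finite_rank} gives
\begin{equation}
\det(\rI+K)=\det(\rI+A),\qquad\text{where}\quad A(i,\ell):=\int_\Gamma q_i(u)L_\ell(u)\dd{u}.
\end{equation}
Integrating \eqref{eq:key} against $q_i$ shows that $M=AU$. Consequently
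\begin{equation}
\label{eq:final}
\det(U+M)=\det(\rI+A)\det U=\det(\rI+K)\det U,
\end{equation}
and the theorem follows from \eqref{eq:detU}.
\end{proof}

The derivation of \eqref{eq:final} needed only $\det U\ne0$, so the product formula in \eqref{eq:detU} gives Remark \ref{rmk:extensions}(a). The contour $\Gamma$ entered only through integration and \eqref{eq:finite_rank}, and the continuity of $q_i$ and $g_i$ was never used. This gives Remark \ref{rmk:extensions}(b).

\section{Applications}
\label{sec:applications}

The inversion formula that is the main step of the original proof is a special case of Proposition \ref{prop:newton}.

\begin{cor}[{\cite[Proposition 3.1]{LT}}]
Let $U_0$ be the matrix $U$ of \eqref{eq:UM} with all $f_j\equiv1$. Then $U_0^{-1}(i,j)=\Lambda_j[\omega_{i-1}]$ for $1\le i,j\le n$.
\end{cor}

\begin{proof}
Take $h=\omega_{i-1}$ in \eqref{eq:newton}, divide by $\omega_j$, and integrate over $\rC$. This gives
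\begin{equation}
\sum_{\ell=1}^n\Lambda_\ell[\omega_{i-1}]\,U_0(\ell,j)=\oint_\rC\frac{\omega_{i-1}(v)}{\omega_j(v)}\dd{v}.
\end{equation}
The last integrand is a polynomial if $i>j$, equals $1/(v-\beta_i)$ if $i=j$, and is $O(v^{-2})$ with all its poles inside $\rC$ if $i<j$. So the integral equals $\delta_{ij}$.
\end{proof}

The argument also shows that assuming the existence of $H$ imposes no restriction on the other data.

\begin{cor}
For any $p_i,f_i,q_i,g_i$ as in Theorem \ref{thm:main}, the equations \eqref{eq:H} have a solution $H$ analytic in $v$. All such solutions give the same kernel $K$.
\end{cor}

\begin{proof}
Let $\tilde L_\ell(u):=\sum_{j=1}^ng_j(u)U^{-1}(j,\ell)$. By \eqref{eq:UM}, the function $H(v,u)=\sum_{\ell=1}^n\tilde L_\ell(u)\,\omega_{\ell-1}(v)p_\ell(v)$ satisfies \eqref{eq:H}. For an arbitrary solution, \eqref{eq:key} forces $L_\ell=\tilde L_\ell$, and these functions determine $K$.
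\end{proof}

\end{document}
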